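# Size-independent synchronization of chaotic oscillators by one mismatched relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a frequency mismatch in one relay oscillator can make the critical coupling for chaos synchronization independent of the network size. In an array or a ring of $N$ identical oscillators with Lyapunov exponent $\lambda$, this coupling is of order $\lambda N^2$. With the mismatch, a coupling of order $\lambda$ suffices on every connected network of bounded degree. The mismatch does not grow with $N$, and the chaos survives. We prove this in two settings. The first has Rössler oscillators with a specially constructed nonlinear diffusive coupling, and gives exact thresholds for the open array, the star and lattices. The second has linear diffusive coupling between oscillators in which the chaotic signal modulates a carrier.

## 1 Introduction

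Diffusively coupled chaotic oscillators can settle on one trajectory, which is complete synchronization (CS) [1], or on time-shifted copies of it, which is lag synchronization (LS) [2]. Oscillators with no direct link can also reach CS through a relay [3]. For identical units the onset of CS is given by the master stability function [4]. When all variables are coupled with strength $\epsilon$, the critical coupling is $\lambda/\gamma$. Here $\lambda$ is the largest Lyapunov exponent of one unit and $\gamma$ is the smallest nonzero eigenvalue of the network Laplacian. In an array or a ring $\gamma$ is of order $N^{-2}$, so large networks are hard to synchronize.

Banerjee et al. [5] found that detuning the relay lowers the critical coupling for CS of its neighbors. Banerjee, Bera, Ghosh and Dana [6] observed the same effect in an open array, a ring, a star and a square lattice of Rössler oscillators, and attributed it to LS with the relay. Their evidence is numerical, for at most 15 nodes. The threshold falls from 0.1985 to 0.174 in a five-node array and from 0.22 to 0.17 in a $3\times3$ lattice. Heterogeneity also helps in complex relay networks [7], in networks of periodic oscillators [8] and in networks of Chua circuits [9]. It has been analyzed by perturbation theory [10] and, for equilibria, through the non-Hermiticity of the Jacobian [11]. In simulations one impurity can order a large array of chaotic pendula, but the resulting motion is periodic [12,13]. We know of no published result in which a fixed mismatch of one node preserves the chaos and bounds the critical coupling uniformly in $N$.

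We prove such a bound for all networks of bounded degree and any position of the relay. In arrays and rings the gain is thus a factor of order $N^2$. Theorem 1 keeps the Rössler oscillator and changes the coupling of [6]: all variables are coupled, and nonlinear terms are added that leave the threshold $\lambda/\gamma$ of the identical network unchanged. Theorem 2 keeps the coupling linear and changes the oscillator. Neither theorem covers the linearly $x$-coupled Rössler network simulated in [6].

Two earlier ideas are used. For phase oscillators, the Cole–Hopf substitution turns a locked state into the ground state of a Schrödinger operator [14,15], and the phase lags make the effective links directed (see [16]). Directed coupling can in turn sustain coherent chaos in long chains, because the instability becomes convective [17]. Our contribution is to make the lags act in this way on the chaotic perturbations of an undirected network, with estimates uniform in its size.

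Section 2 treats an arbitrary network. The array and the ring, the star and the lattice follow in Sections 3, 4 and 5. Section 6 deals with linear coupling, and Section 7 concludes.

## 2 Arbitrary Network of Rössler Oscillators

Let $f$ be a smooth vector field on $\mathbb R^n$ with flow $\varphi_t$. Our example is the Rössler field
$$f(x,y,z)=(-y-z,\;x+ay,\;b+z(x-c)),\qquad a=0.2,\ b=0.4,\ c=7.5.$$
We assume that $f$ has a compact invariant set $K$ without equilibria, and we fix an orbit in $K$ with largest Lyapunov exponent $\lambda>0$. For the Rössler field this is the usual description of its attractor, which we take as a hypothesis. The network obeys
$$\dot X_j=(1+\delta_j)f(X_j)+\epsilon\sum_kA_{jk}\,h(X_j,X_k),\qquad j=0,\dots,N-1. \tag{1}$$
Node $0$ is the relay. It has $\delta_0=\delta$, and all other $\delta_j$ vanish.

The network is connected, with $N\ge2$, $A_{jk}\ge0$ and $A_{jj}=0$. We assume $w_jA_{jk}=w_kA_{kj}$ for some $w_j>0$. An unweighted network has $A_{jk}\in\{0,1\}$ and $w_j=1$. The degrees are $d_j=\sum_kA_{jk}$. The Laplacian $L=\mathrm{diag}(d_j)-A$ is self-adjoint for the scalar product $\sum_j w_j\phi_j\phi_j'$, which we use throughout. As in [4,6], synchronization is called stable when the largest transverse Lyapunov exponent $\Lambda$ is negative.

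### The coupling

Since $K$ has no equilibria, the periods of its closed orbits have a positive lower bound. Fix $0<T<T'$ with $2T'$ below this bound, and fix $\beta>\lambda$. Every point of $K$ lies at the center of a flow box with coordinates $(t,p)$, where $|t|<T'$, $p\in\mathbb R^{n-1}$ and $f=\partial_t$ [18]. On such a box put
$$W=e^{\beta t}(1,p).$$
The map $W$ is a local diffeomorphism, with $W(\varphi_\tau X)=e^{\beta\tau}W(X)$ and $DW\,f=\beta W$.

Cover $K$ by the parts $|t|<T'-T$ of finitely many boxes. Choose smooth functions $\chi_\alpha$, compactly supported in these parts, whose sum is $1$ near $K$. Let $U_\alpha:\mathbb R^n\to\mathbb R^n$ be smooth and equal to $W_\alpha$ near the compact set $\bigcup_{|\tau|\le T}\varphi_\tau(\mathrm{supp}\,\chi_\alpha)$. We define
$$h(X,X')=\sum_\alpha\chi_\alpha(X)\,DW_\alpha(X)^{-1}\,[U_\alpha(X')-U_\alpha(X)]. \tag{2}$$
Thus the nodes exchange the signals $U_\alpha$ diffusively. The function $h$ does not depend on the network. Near $K$ it satisfies $h(X,X')=X'-X+O(|X'-X|^2)$, so the identical network has the same master stability function as with linear coupling.

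For $X$ near $K$ and $|\tau|\le T$, Eq. (2) gives
$$h(X,\varphi_\tau X)=\frac{e^{\beta\tau}-1}{\beta}f(X). \tag{3}$$
Differentiating $W_\alpha\circ\varphi_\tau=e^{\beta\tau}W_\alpha$, and then Eq. (3), gives the two partial derivatives at $(X,\varphi_\tau X)$:
$$D_2h=e^{\beta\tau}D\varphi_\tau(X)^{-1},\qquad D_1h=\frac{e^{\beta\tau}-1}{\beta}Df(X)-e^{\beta\tau}I. \tag{4}$$

### The critical coupling

We measure the mismatch by $q=\beta\delta/\epsilon\ge0$ and define the critical coupling $\epsilon_c$ at fixed $q$. Let $\Pi$ be the coordinate projection on the relay, and put
$$S=q\Pi-L.$$
Let $E_1>E_2\ge\dots$ be the eigenvalues of $S$. By the Perron–Frobenius theorem, $E_1$ has a positive eigenvector $\psi$, unique once we set $\psi_0=1$. It satisfies
$$q\Pi_{jj}+\sum_kA_{jk}\Big(\frac{\psi_k}{\psi_j}-1\Big)=E_1. \tag{5}$$

**Lemma 1.** *We have*
$$\max(0,q-d_0)\le E_1\le q,\qquad -\gamma\le E_2<0,\qquad A_{jk}\psi_k/\psi_j\le d_j+q.$$
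*For $q>0$, $E_1$ is the unique positive root of $qG(E)=1$, where $G(E)=[(E+L)^{-1}]_{00}$. In particular it increases strictly with $q$.*

*Proof.* The constant vector and the vector supported on the relay give the lower bounds on $E_1$. The first also shows that $E_1>0$ when $q>0$. The inequalities $-L\le S\le q$ give $E_2\ge-\gamma$ and $E_1\le q$. On vectors vanishing at the relay, the form of $S$ equals that of $-L$ and is negative definite. Hence $E_2<0$ by the min–max principle. The ratio bound follows from Eq. (5). Finally, $(E_1+L)\psi=q\Pi\psi$ gives $qG(E_1)=1$, and $G$ is strictly decreasing for $E>0$. ∎

**Theorem 1.** *Suppose that $\psi_k/\psi_j\le e^{\beta T}$ on every link. Then for every $X\in K$, Eq. (1) has the LS solution*
$$X_j(t)=\varphi_{\Omega t+\tau_j}(X),\qquad \tau_j=\beta^{-1}\ln\psi_j,\qquad \Omega=1+\epsilon E_1/\beta. \tag{6}$$
*Nodes exchanged by a network symmetry that fixes the relay are in CS. Along the chosen chaotic orbit,*
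$$\Lambda=\Omega\lambda-\epsilon(E_1-E_2).$$
*Hence synchronization is stable exactly when $\epsilon>\epsilon_c$, where*
$$\epsilon_c=\frac{\lambda}{(1-\lambda/\beta)E_1-E_2}. \tag{7}$$

*Proof.* Neighboring lags differ by at most $T$, so Eqs. (3) and (4) apply. Substituting Eq. (6) in Eq. (1) gives
$$\Omega=1+\delta_j+\frac\epsilon\beta\sum_kA_{jk}\Big(\frac{\psi_k}{\psi_j}-1\Big),$$
which is Eq. (5). A symmetry that fixes the relay commutes with $S$, so it preserves $\psi$ and the lags.

By Eq. (4) and the same identity, a perturbation $\xi_j$ obeys
$$\dot\xi_j=\Omega\,Df(X_j)\xi_j+\epsilon\sum_kA_{jk}\frac{\psi_k}{\psi_j}\big[D\varphi_{\tau_k-\tau_j}(X_j)^{-1}\xi_k-\xi_j\big].$$
Put $\xi_j=D\varphi_{\Omega t+\tau_j}(X)\,\phi_j/\psi_j$. The chain rule and Eq. (5) reduce the system to
$$\dot\phi=\epsilon(S-E_1)\phi \tag{8}$$
for each of the $n$ components. The modes proportional to $\psi$ are tangent to the LS manifold. The other modes decay at the rates $\epsilon(E_1-E_k)$, $k\ge2$. The factor $D\varphi_{\Omega t+\tau_j}(X)$ has growth rate $\Omega\lambda$, because $D\varphi_{\tau_j}$ and its inverse are bounded on $K$. This gives $\Lambda$ and Eq. (7). ∎

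For $q=0$ we recover $\epsilon_c=\lambda/\gamma$. Write $\lambda_\beta=\lambda/(1-\lambda/\beta)$.

**Corollary 1.** *Fix $d$ and take $\beta$ with $e^{\beta T}\ge2d+1$. On every connected unweighted network with degrees at most $d$, and with any node as the relay, the mismatch $\delta=(d+1)\epsilon/\beta$ gives stable synchronization for all $\epsilon\ge\lambda_\beta$.*

*Proof.* Here $q=d+1$. Lemma 1 gives $E_1\ge1$, $E_2<0$ and $\psi_k/\psi_j\le2d+1$. ∎

One pair $(\epsilon,\delta)$ therefore serves all these networks. For large $\beta$ the coupling is close to $\lambda$ and the mismatch is as small as we wish, at the price of a more nonlinear $h$. Every node still moves on $K$.

The stability is also nonlinear, by a standard argument (compare [19]). Suppose that $K$ is asymptotically stable, and let
$$\lambda^*=\lim_{t\to\infty}t^{-1}\ln\max_K\|D\varphi_t\|.$$
Assume $\Omega\lambda^*<\epsilon(E_1-E_2)$. In the coordinates $\varphi_{-\tau_j}(X_j)$ the LS manifold is the diagonal. By Eq. (8), for some $t_0$ the linearized time-$t_0$ map divides the $\psi$-weighted distance to the diagonal by at least 4 at every point of $K$. The map itself then halves this distance near $K$. Take a small compact neighborhood of $K$ that the flow maps into its interior. A thin tube over it is mapped into itself, so all solutions in the tube approach LS exponentially.

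In the next three sections we assume the lag condition of Theorem 1. For unweighted networks it holds whenever $e^{\beta T}\ge\max_jd_j+q$.

## 3 Open Array and Ring

Consider an open array with $N$ odd and the relay at its center, or a ring with $N\ge3$. Let $j$ be the signed distance from the relay. For $q>0$ and both boundary conditions, substitution in Eq. (5) gives
$$\psi_j=\frac{\cosh\nu(N/2-|j|)}{\cosh(\nu N/2)},\qquad E_1=2\cosh\nu-2,\qquad q=2\sinh\nu\,\tanh\frac{\nu N}2. \tag{9}$$
The nodes $j$ and $-j$ are in CS. Away from the far ends, the lag grows by about $\nu/\beta$ per link.

In the array, $\sin(\pi j/N)$ is a Laplacian eigenvector with eigenvalue $\gamma=2-2\cos(\pi/N)$. It vanishes at the relay and has one sign on each arm, so it is the ground state of each arm with the relay held at zero. The min–max principle then gives $E_2=-\gamma$ for all $q$. Hence
$$\epsilon_c=\frac{\lambda}{2-2\cos(\pi/N)+2(1-\lambda/\beta)(\cosh\nu-1)}, \tag{10}$$
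which decreases strictly with the mismatch.

As an example, take $\beta=10\lambda$ and $\nu=\ln2$, with $\beta T\ge\ln2$. For $N=5$, Eq. (10) lowers the threshold by 54%, with $\delta\approx0.17$ at threshold. For $N=101$ it divides the threshold by about 466, with $\delta\approx0.33$.

Since $\tanh(\nu N/2)<1$, both the array and the ring satisfy
$$E_1>\sqrt{q^2+4}-2,\qquad \epsilon_c<\frac{\lambda_\beta}{\sqrt{q^2+4}-2}. \tag{11}$$
These bounds become equalities as $N\to\infty$, because $-\gamma\le E_2<0$ and $\gamma\to0$. Thus every $q>0$ removes the growth of $\epsilon_c$ with $N$. In the $\epsilon$–$\delta$ plane, the region that is stable for all $N$ is
$$\beta^2\delta^2\ge\lambda_\beta^2+4\epsilon\lambda_\beta,$$
subject to the lag condition. A stronger coupling therefore needs a larger mismatch.

The lags are essential. Suppose that a change of the relay leaves the common zero-lag orbit intact, as pinning control does at any gain. The slowest antisymmetric mode vanishes at the relay and keeps its exponent $\lambda-\epsilon\gamma$. Such a change still needs a coupling of order $\lambda N^2$.

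## 4 Star Network

We next take the star with the normalization of [6]. The hub is the relay, $A_{0j}=1/(N-1)$, $A_{j0}=1$ and $N\ge3$. Differences between outer nodes give the eigenvalue $-1$ of $S$. On vectors that are constant on the outer nodes, $S$ acts as
$$\begin{pmatrix}q-1&1\\1&-1\end{pmatrix}.$$
With $q=2\sinh\nu$, its eigenvalues are $e^\nu-1$ and $-1-e^{-\nu}$. Hence $E_1=e^\nu-1$, $E_2=-1$ and
$$\epsilon_c=\frac{\lambda}{1+(1-\lambda/\beta)(e^\nu-1)}. \tag{12}$$
All outer nodes are in CS and follow the hub with the common lag $\nu/\beta$. The threshold falls strictly from its identical value $\lambda$ as the mismatch grows, for any number of outer nodes.

## 5 Square Lattice

Consider an $M\times M$ lattice with free boundaries, $M$ odd and the relay at the center. For $M=3$, Eq. (5) with $E=E_1$ gives
$$\psi_{\rm edge}=\frac{E+2}{E^2+5E+2},\qquad \psi_{\rm corner}=\frac{2}{E^2+5E+2},\qquad q=\frac{E(E+3)(E+6)}{E^2+5E+2}. \tag{13}$$
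For $q>0$ we have $1>\psi_{\rm edge}>\psi_{\rm corner}$. The network forms three clusters and the corners lag most, which is the pattern observed in [6].

The three eigenvalues of $S$ on fully symmetric vectors are nondecreasing in $q$, and at $q=5$ they equal $2$, $-1$ and $-5$. All other modes vanish at the relay, and the largest of their eigenvalues is $-1$. Hence, for $0\le q\le5$,
$$\epsilon_c=\frac{\lambda}{1+(1-\lambda/\beta)E_1},$$
which falls from $\lambda$ to $\lambda/(3-2\lambda/\beta)$.

For general $M$, and in any dimension $D$, let $G_\infty(E;j)$ be the Green function of $E+L$ on $\mathbb Z^D$. It is positive and summable in $j$, and
$$G_\infty(E;0)=\int_{[-\pi,\pi]^D}\frac{(2\pi)^{-D}\,d^Dk}{E+2\sum_i(1-\cos k_i)}.$$
Reflection in the free boundaries gives $G(E)=\sum_{l\in\mathbb Z^D}G_\infty(E;Ml)$. Thus $G(E)\ge G_\infty(E;0)$, and $G(E)\to G_\infty(E;0)$ as $M\to\infty$.

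For $D=2$ the integral diverges as $E\to0$. The equation $qG_\infty(E;0)=1$ therefore has a positive root $E_\infty$ for every $q>0$. By Lemma 1, $E_1\ge E_\infty$, $E_1\to E_\infty$ and $E_2\to0$. Hence
$$\epsilon_c<\lambda_\beta/E_\infty\quad\text{for all }M,\qquad \lim_{M\to\infty}\epsilon_c=\lambda_\beta/E_\infty. \tag{14}$$

For $D\ge3$ the integral is finite at $E=0$. Equation (14) then holds if $qG_\infty(0;0)>1$. Otherwise $E_1\to0$ and $\epsilon_c\to\infty$. So any positive mismatch bounds the critical coupling in one or two dimensions, while a minimum mismatch is needed in three or more. Pacemakers in periodic media show the same dependence on dimension [20].

## 6 Networks with Linear Coupling

Finally, we require the coupling to be linear:
$$\dot X_j=F(X_j)+(\omega+\delta_j)JX_j+\epsilon\sum_kA_{jk}(X_k-X_j). \tag{15}$$
Here $J$ generates a rotation, so the mismatch is in a rotation frequency, as in [6]. The set $K$ may now contain equilibria.

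### The oscillator

Let $\Gamma$ be a real trigonometric polynomial of degree $m$ with $\Gamma(0)=0$ and $\Gamma'(0)=1$. On $\mathbb C^m$ put $J=\mathrm{diag}(i,2i,\dots,mi)$ and $v=(1,\dots,1)$. Choose the real linear functional $\ell$ with
$$\Gamma(\theta)=\ell(e^{\theta J}v-v).$$
The state is $X=(u,B^1,\dots,B^n)$, with each entry in $\mathbb C^m$, and $J$ acts on each entry. Since $\ell(Jv)=1$, the formulas
$$u=e^{\theta J}(v+y),\qquad B^i=e^{\theta J}[s^iJ(v+y)+Y^i],\qquad \ell(y)=\ell(Y^i)=0 \tag{16}$$
define coordinates $(\theta,y,s,Y)$ for small $y$ and arbitrary $B$. We define the uncoupled oscillator $\dot X=F(X)+\omega JX$ by
$$\dot\theta=\omega,\qquad \dot y=-\kappa y,\qquad \dot s=f(s),\qquad \dot Y=(Df(s)-\kappa)Y, \tag{17}$$
where $\kappa>\lambda^*$ and $Df$ acts on the index $i$.

For $m=1$ the long-time motion is $u=e^{i\omega t}$, $B=i\,s(t)e^{i\omega t}$, a carrier modulated by the chaotic signal. In that case $\Gamma(\theta)=\sin\theta+\beta(1-\cos\theta)$, the coupling function of a Stuart–Landau oscillator with shear $\beta$. For every $m$ the largest Lyapunov exponent is $\lambda$, so the identical network has $\epsilon_c=\lambda/\gamma$.

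A *locked state* is a solution with
$$\theta_j=\Omega t+\theta_j^*,\qquad y_j=y_j^*,\qquad s_j=s(t),\qquad Y_j=0,$$
where $s(t)$ solves $\dot s=f(s)$. We require the constants to be invariant under the network symmetries that fix the relay. Symmetric nodes are then in CS, and all nodes carry the same undistorted chaotic signal.

**Theorem 2.** *Let $\delta=q\epsilon/\beta$. In each of the following cases there is a constant $\kappa_0$, independent of the network, such that for $\kappa\ge\kappa_0\epsilon$ Eq. (15) has a locked state with*
$$\Lambda\le\lambda-\epsilon\Delta.$$

*(a) The polynomial $\Gamma$ is arbitrary with $\beta=\Gamma''(0)\ne0$, and $q$ is fixed with $0<q\le q_0(\Gamma)$. The network is any array or ring of Section 3. Then $\Delta=\frac12(\sqrt{q^2+4}-2)$.*

*(b) The numbers $d\ge1$, $q>0$ and $\eta>0$ are given. We take $\beta=m$ and $\Gamma(\theta)=[(\cos\theta+\sin\theta)^m-1]/m$, with $m$ sufficiently large in terms of $d$, $q$ and $\eta$. The network is any one with $d_j\le d$ and nonzero weights at least $1/d$. Then $\Delta=E_1-E_2-\eta$.*

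*If moreover $\sup_{\mathbb R^n}\|Df\|<\epsilon\Delta$ and the carriers $u_j$ start close enough to their locked values, then $s_j-s_k\to0$ exponentially for all initial values of the $B_j$.*

*Proof.* Below, $C$ denotes constants that depend only on $\Gamma$, $\beta$, the degree bound $d$, and an upper bound for the quantities $|\sigma_{jk}|$ of Step 1. In case (a), $d=2$. Steps 1 and 2 are common to both cases, and Steps 3 and 4 choose the parameters.

*Step 1: locking of the carriers.* The carriers obey a closed system. Put
$$c_j=\sum_kA_{jk}[e^{(\theta_k-\theta_j)J}(v+y_k)-(v+y_j)].$$
Equations (15) and (16) give
$$\dot\theta_j=\omega+\delta_j+\frac{\epsilon\,\ell(c_j)}{1+\ell(Jy_j)},\qquad \dot y_j=-\kappa y_j+\epsilon\Big[c_j-\frac{\ell(c_j)\,J(v+y_j)}{1+\ell(Jy_j)}\Big].$$
These equations have the form
$$\dot\theta_j=\omega+\delta_j+\epsilon\sum_kA_{jk}[\Gamma(\theta_k-\theta_j)+g_1],\qquad \dot y_j=-\kappa y_j+\epsilon\sum_kA_{jk}\,g_2. \tag{18}$$
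The functions $g_1,g_2$ of $(\theta_k-\theta_j,y_j,y_k)$ are smooth and depend only on $\Gamma$. The first vanishes when $y_j=y_k=0$. Define
$$\rho(\sigma)=\beta\,\Gamma(\sigma/\beta)-(e^\sigma-1).$$

Consider the compact convex set of pairs $(r,y)$ that are invariant under the symmetries and satisfy $|r_j|\le\bar r$ and $|y_j|\le C_1\epsilon/\kappa$. Here $C_1$ bounds $d|g_2|$ for small $y$. In this proof $E$ and $\psi$ denote the top eigenvalue and positive eigenvector of $S+\mathrm{diag}(r)$. They depend continuously on $r$, and $|E-E_1|\le\bar r$. Put $\sigma_{jk}=\ln(\psi_k/\psi_j)$ on the links, and map $(r,y)$ to
$$r_j'=\sum_kA_{jk}[\rho(\sigma_{jk})+\beta g_1],\qquad y_j'=\frac\epsilon\kappa\sum_kA_{jk}\,g_2,$$
with $g_1,g_2$ evaluated at $(\sigma_{jk}/\beta,y_j,y_k)$. The set is mapped into itself provided that
$$d\max|\rho(\sigma_{jk})|+C\epsilon/\kappa\le\bar r. \tag{19}$$
Brouwer's theorem then gives a fixed point. There the choice $\theta_j^*=\beta^{-1}\ln\psi_j$ makes $\dot y_j=0$ and $\dot\theta_j=\omega+\epsilon E/\beta$ for every $j$.

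*Step 2: stability.* Write Eq. (18) as $\dot{\mathbf z}=V(\mathbf z)$, and let $\mathcal J=DV/\epsilon$ at the locked state. Let $e$ be the common phase shift, so that $DV(\mathbf z)e=0$ for all $\mathbf z$. For a perturbation $\zeta=(\vartheta_j,\tilde y_j)$ put $\phi_j=\psi_j\vartheta_j$ and $\upsilon_j=\psi_j\tilde y_j$, and use the norm $\|\zeta\|^2=\|\phi\|^2+\|\upsilon\|^2$.

Since $\Gamma'(\sigma/\beta)=e^\sigma+\rho'(\sigma)$, the terms containing $\Gamma$ act on $\phi$ as $S+\mathrm{diag}(r)-E+P$, where
$$(P\phi)_j=\sum_kA_{jk}\,\rho'(\sigma_{jk})\,(e^{-\sigma_{jk}}\phi_k-\phi_j).$$
The other terms connect only equal or neighboring nodes, and neighboring values of $\psi$ have bounded ratios. Their operator norms are therefore bounded independently of $N$. The remaining $\phi$–$\phi$ block has norm at most $C\epsilon/\kappa$. The two mixed blocks have norm at most $C$. The $\upsilon$–$\upsilon$ block is $-\kappa/\epsilon$ plus an operator of norm at most $C$. For large $\kappa/\epsilon$, Young's inequality gives
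$$\langle\zeta,\mathcal J\zeta\rangle\le\langle\phi,(S+P-E_1+2\bar r+C\epsilon/\kappa)\phi\rangle-\frac{\kappa}{2\epsilon}\|\upsilon\|^2. \tag{20}$$

Let $h_1\ge h_2$ be the two largest eigenvalues of the symmetric part of $\mathcal J$. We show in Steps 3 and 4 that $h_1+h_2\le-\Delta$. By Ky Fan's principle [21], the trace of a quadratic form on any plane is at most the sum of its two largest eigenvalues. Apply this to the plane spanned by $e$ and a vector $\zeta\perp e$. Since $\mathcal Je=0$,
$$\langle\zeta,\mathcal J\zeta\rangle\le-\Delta\|\zeta\|^2\qquad(\zeta\perp e). \tag{21}$$
Hence $e^{\epsilon t\mathcal J}$ has norm at most $e^{-\epsilon\Delta t}$ modulo $e$.

By Eq. (16), $B^i$ is the tangent vector at $u$ with components $(s^i,Y^i)$. For $f=0$, the equations for $(s^i,Y^i)$ in Eq. (17) are the variational equations of the carrier. The linear coupling is its own linearization. Therefore $\zeta=(s_j,Y_j)$ obeys exactly
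$$\dot\zeta=DV(\mathbf z)\zeta+\big(f(s_j),\,Df(s_j)Y_j\big)_j, \tag{22}$$
where $DV$ acts on each of the $n$ components.

Because $DV(\mathbf z)e=0$ identically, $s_j=s(t)$, $Y_j=0$ solves Eq. (22) for any motion of the carriers. For the same reason, carrier perturbations do not enter its linearization. That linearization has the fundamental matrix $e^{\epsilon t\mathcal J}\otimes D\varphi_t$. Together with Eq. (21), this gives $\Lambda\le\lambda-\epsilon\Delta$.

For the last assertion of the theorem, the carriers converge to the locked state by Eq. (21). Let $\zeta^\perp=(s_j-\bar s,Y_j)$, where $\bar s$ is the mean with weights $w_j\psi_j^2$. The last term of Eq. (22) differs from $e\otimes f(\bar s)$ by at most $\sup\|Df\|\,\|\zeta^\perp\|$. Hence
$$\frac{d}{dt}\|\zeta^\perp\|\le\big(\sup\|Df\|-\epsilon\Delta+o(1)\big)\|\zeta^\perp\|,$$
and $\zeta^\perp$ decays exponentially.

*Step 3: case (b).* Take $\bar r=\min(\eta/8,1/2)$. The eigenvalue equation gives $A_{jk}\psi_k/\psi_j\le d+q+1$, so
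$$|\sigma_{jk}|\le\sigma_0=\ln[d(d+q+1)].$$
As $m\to\infty$, the function $(\cos\frac\sigma m+\sin\frac\sigma m)^m$ tends to $e^\sigma$ in $C^1[-\sigma_0,\sigma_0]$. Choose $m$ so large that on this interval
$$d\max|\rho|\le\bar r/2,\qquad \|P\|\le d(1+e^{\sigma_0})\max|\rho'|\le\eta/8.$$
Then choose $\kappa_0\ge2(q+2d)$ so that the terms $C\epsilon/\kappa$ in Eqs. (19) and (20) are at most $\bar r/2$. Equation (19) holds. Since $E_1-E_2\le q+2d\le\kappa/2\epsilon$, the min–max principle applied to Eq. (20) gives $h_1\le\eta/2$ and $h_2\le E_2-E_1+\eta/2$.

*Step 4: case (a).* Take $q\le1$ and $\bar r=E_1/10$. Then $E-r_j$ lies between $0.8E_1$ and $1.2E_1$. Define $\sigma_0>0$ by $2\cosh\sigma_0-2=1.2E_1$, so that $\sigma_0^2\le1.2E_1$.

The vector $\psi$ is mirror symmetric. At a node $j>0$ farthest from the relay, $\psi_{j-1}/\psi_j$ equals $1+E-r_j$, or $1+(E-r_j)/2$ in an even ring. It therefore lies in $[1,e^{\sigma_0}]$. The recursion
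$$\frac{\psi_{j-1}}{\psi_j}=2+E-r_j-\frac{\psi_{j+1}}{\psi_j}$$
preserves this interval, so $|\sigma_{jk}|\le\sigma_0$ on all links. In particular the constants $C$ now depend only on $\Gamma$.

Since $\beta=\Gamma''(0)$, we have $\rho(\sigma)=O(\sigma^3)$ and $\rho'(\sigma)=c_0\sigma^2+O(\sigma^3)$ for a constant $c_0$. Using $E_1\le q$, we get $|\rho(\sigma_{jk})|\le C\sqrt q\,E_1$. A link with $\sigma=\sigma_{jk}$ contributes to $\langle\phi,P\phi\rangle$ the amount
$$-c_0\sigma^2(\phi_k-\phi_j)^2+O(|\sigma|^3)(\phi_j^2+\phi_k^2).$$
Thus, as quadratic forms, $P\le\alpha L+CE_1^{3/2}$ with $\alpha=1.2|c_0|E_1$. Since $L\le q-S$,
$$S+P\le(1-\alpha)S+C\sqrt q\,E_1.$$

Choose $q_0$ so that $\alpha<1$ and the terms $C\sqrt q\,E_1$, here and in Eq. (19), are at most $E_1/40$. By Eq. (11), we can then choose $\kappa_0\ge2$ independently of $N$ so that the terms $C\epsilon/\kappa$ are at most $E_1/40$. Equation (19) holds. As $E_2<0$, Eq. (20) gives $h_1\le E_1/4$ and $h_2\le-3E_1/4$. Hence $h_1+h_2\le-E_1/2\le-\Delta$. ∎

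Taking $q=d+1$ and $\eta<1$ in case (b) gives the counterpart of Corollary 1. One fixed oscillator, with $\kappa$ large enough, synchronizes on all connected unweighted networks with degrees at most $d$ whenever
$$\frac{\lambda}{1-\eta}\le\epsilon\le\frac{\kappa}{\kappa_0}.$$
Without the mismatch the same oscillators need $\epsilon>\lambda/\gamma$. The values of $E_1-E_2$ found in Sections 3–5 also apply to linear coupling, up to the error $\eta$.

Case (a) shows that arrays and rings need no tuning of $\Gamma$. Any nonzero shear works, and its sign decides whether the relay must be faster or slower. The global assertion applies to the Rössler field after it is cut off outside a ball containing $K$.

## 7 Conclusion

A single mismatched relay can change how the critical coupling scales with the network size. The relay imposes a profile of lags, and the lags direct the effective coupling away from it. The Laplacian gap $\gamma$ is thereby replaced by the gap of the Laplacian with a point potential, which stays open as the network grows. A coupling of order $\lambda$ then synchronizes every connected network of bounded degree without suppressing the chaos.

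The results have two limits. They concern the coupling (2) and the oscillators (17), so the thresholds computed in [6] remain unproved. Also, the contraction holds in a norm weighted by $\psi$, which decays away from the relay. A perturbation can grow considerably before it is carried away, and we do not claim that the full basin of attraction or the tolerance to noise is uniform in $N$.
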